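\documentclass[leqno,a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cX}{\dot{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of product set growth in Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coulon and Steenbock on the growth of product sets in periodic quotients of torsion-free hyperbolic groups.
In place of aperiodic words and a criterion for detecting trivial elements, it uses a tree of words that is pruned so that each vertex loses at most one child.
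\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $V$ of a group, let $V^r=\{v_1\cdots v_r \mid v_i\in V\}$.
In negatively curved groups these sets grow fast, unless $V$ lies in a small subgroup.
The model result is due to Safin \cite{Saf11}, after work of Chang \cite{Cha08} and Razborov \cite{Raz14}: a finite subset $V$ of a free group that generates a non-cyclic subgroup satisfies $|V^r|\geq (c|V|)^{[(r+1)/2]}$, where $c>0$ is an absolute constant.
Button \cite{But13} treated free products and limit groups, and Delzant and Steenbock \cite{DS20} studied groups acting on hyperbolic spaces.

\subsection{Burnside groups of odd exponent}
Let $G$ be a non-cyclic, torsion-free hyperbolic group and $G^n$ the subgroup generated by its $n$-th powers.
For large odd $n$, the quotient $G/G^n$ is infinite \cite{Ols91,DG08}.
Coulon and Steenbock showed that Safin's estimate holds in these torsion groups, uniformly in $n$.

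\begin{thm}[{\cite[Theorem~1.2]{CS22}}]
\label{T: main}
Let $G$ be a non-cyclic, torsion-free hyperbolic group.
One can find $n_0>0$ and $c>0$ with the following property.
If $n\geq n_0$ is odd and $V$ is a finite subset of $G/G^n$ that lies in no finite cyclic subgroup, then
\[
	|V^r|\geq (c|V|)^{[(r+1)/2]} \qquad\text{for all } r\in\mathbb N.
\]
\end{thm}

The purpose of this article is to give a simpler proof of this statement.
Apart from basic hyperbolic geometry, we only quote the construction by which Delzant and Gromov \cite{DG08} prove that $G/G^n$ is infinite, in the form given by Coulon \cite{Cou14}.
It presents $G/G^n$ as the direct limit of a sequence
\[
	G=G_0\to G_1\to G_2\to\cdots,
\]
where $G_k$ acts on a hyperbolic space $X_k$.
The space $X_{k+1}$ is obtained by shrinking $X_k$, coning off the axes of the new relations, and dividing by these relations.

As in \cite{CS22}, we lift $V$ to a subset $U$ of a suitable $G_j$, find a large set $W\subset U^2$ that freely generates a free sub-semi-group, and show that many words over $W$ remain distinct in the limit.
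The last two steps take up most of \cite{CS22}, and we replace the arguments for both.

\subsection{Groups acting on hyperbolic spaces}
To build $W$, Coulon and Steenbock locate a quasi-centre of $U$ and then give separate arguments for sets of diffuse and of concentrated energy \cite[Sections~5--7]{CS22}, following \cite{DS20}.
We use two base points instead of one.
We choose $x$, $y$ and a radius $R$, as small as possible, such that a prescribed proportion of $U$ sends $x$ within distance $R$ of $y$.
Minimality forces the points $ux$ to leave $y$ in many directions, and the points $u^{-1}y$ to leave $x$ in many directions.
Then $Uv$ contains a suitable set $W$ for \emph{any} $v\in U$ that sends $y$ far from $x$, see Proposition~\ref{P: semigroup}.

\begin{rem}
Our lower bound on $|W|/|U|$ decays exponentially with the energy of $U$, whereas the one in \cite{CS22} is inversely proportional to it.
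This makes no difference for Theorem~\ref{T: main}, where the energy is bounded.
\end{rem}

\subsection{Strategy for Burnside groups}
To pass to the limit, Coulon and Steenbock count aperiodic words by the method of \cite{Cou13} and compare them with power-free elements.
They conclude with a version of the criterion of \cite{Cou18} for detecting trivial elements, which has to be made uniform along the sequence \cite[Sections~3, 4 and 10]{CS22}.
Legaspi and Steenbock \cite{LS26} adapted the same counting to small cancellation quotients.

None of these tools is needed here.
We view the words over $W$ as a tree drawn in $X_j$.
When a branch has followed the axis of a relation for a while, that axis is determined, and at most one child of the current vertex can go on following it.
We delete this child at regular intervals.
What remains of the tree has bounded overlap with all the axes, so it is still a well-embedded tree in $X_{j+1}$, and we can start again.

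Since the spaces shrink, the deletions can be made more and more sparsely.
In $X_{j+i}$ we only act on the words whose length is an odd multiple of $2^i$.
Each vertex is therefore considered at most once in the entire process, and at least $(|W|-1)^m$ words of length $m$ remain distinct in $G/G^n$, see Proposition~\ref{P: pruning}.

\begin{rem}
No result of \cite{CS22} is used, but several of its ideas are.
The choice of $j$ by means of the $\ell^\infty$-energy is taken from there.
Lemmas~\ref{L: acylindricity} and \ref{L: lift} are variants of statements in \cite[Section~9]{CS22}, and we prove them along the same lines.
Looking for $W$ inside $Uv$, and thinning it out by acylindricity, follows \cite{DS20,CS22}.
The distribution of countably many tasks over disjoint arithmetic progressions is borrowed from Schmidt's proof that countable intersections of winning sets are winning \cite{Sch66}.
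\end{rem}

\section{Hyperbolic geometry}

\subsection{Hyperbolic spaces}
Let $X$ be a geodesic metric space.
We write $|x-y|$ for the distance, $[x,y]$ for a geodesic, $Y^{+t}$ for the closed $t$-neighborhood of $Y\subset X$, and $\varepsilon X$ for the space $X$ with its metric multiplied by $\varepsilon$.
The Gromov product
\[
	(x,y)_z=\tfrac12\left(|x-z|+|y-z|-|x-y|\right)
\]
is $1$-Lipschitz in each variable and satisfies $(y,z)_x+(x,z)_y=|x-y|$.
We fix $\delta>0$ and assume that $X$ is $\delta$-hyperbolic, meaning that all $x,y,z,t\in X$ satisfy
\begin{equation}
\label{E: four}
	(x,z)_t\geq\min\{(x,y)_t,(y,z)_t\}-\delta .
\end{equation}
A standard consequence is
\begin{equation}
\label{E: geodesic}
	(x,y)_z\leq \dist(z,[x,y])\leq (x,y)_z+2\delta .
\end{equation}

\subsection{Quasi-geodesics}
The next two statements are classical.

\begin{lem}[{Compare \cite[Lemma~1]{AL06}}]
\label{L: chain}
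Let $x_0,\dots,x_m\in X$, with $m\geq1$.
Set $\alpha_i=(x_{i-1},x_{i+1})_{x_i}$ for $0<i<m$, and $\alpha_0=\alpha_m=0$.
If $|x_i-x_{i+1}|>\alpha_i+\alpha_{i+1}+3\delta$ for all $i<m$, then $x_0\neq x_m$ and $(x_0,x_m)_{x_i}\leq\alpha_i+2\delta$ for all $i$.
\end{lem}

\begin{proof}
We claim that $(x_0,x_{i-1})_{x_i}>\alpha_i+2\delta$ for $1\leq i\leq m$.
This is clear for $i=1$.
If it holds for some $i<m$, then \eqref{E: four} gives $(x_0,x_{i+1})_{x_i}\leq\alpha_i+\delta$, whence
\[
	(x_0,x_i)_{x_{i+1}}\geq|x_i-x_{i+1}|-\alpha_i-\delta>\alpha_{i+1}+2\delta .
\]
The case $i=m$ of the claim shows that $x_0\neq x_m$.
By symmetry $(x_m,x_{i+1})_{x_i}>\alpha_i+2\delta$ for $i<m$.
Two applications of \eqref{E: four} complete the proof.
\end{proof}

\begin{lem}[{Stability \cite[Chapitre~3, Th\'eor\`emes~1.2--1.4]{CDP90}}]
\label{L: stability}
For every $D\geq1$ there is $H=H(\delta,D)\geq D$ with the following property.
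Let $\gamma\colon[0,\ell]\to X$ be a path such that
\[
	|t-t'|/D\leq|\gamma(t)-\gamma(t')|\leq|t-t'| \qquad\text{whenever } |t-t'|\leq H .
\]
Then $\gamma$ lies in the $H$-neighborhood of $[\gamma(0),\gamma(\ell)]$.
If $\gamma(0)=\gamma(\ell)$, then $\ell\leq H$. \qed
\end{lem}

\subsection{Isometries}
Let $G$ act by isometries on $X$.
The \emph{energy} of a non-empty finite subset $U\subset G$ is
\[
	\lambda(U)=\inf_{x\in X}\max_{u\in U}|ux-x| .
\]
The \emph{stable translation length} of $g\in G$ is $\|g\|^\infty=\lim_{i\to\infty}|g^ix-x|/i$.
By \cite[Chapitre~10, Proposition~6.4]{CDP90} we have $\|g\|^\infty\leq\lambda(\{g\})\leq\|g\|^\infty+16\delta$.

\begin{lem}
\label{L: elliptic}
Let $g$ be an isometry of finite order that moves $x$ and $y$ by at most $d$.
If $z\in[x,y]$ is at distance at least $d/2$ from both $x$ and $y$, then $|gz-z|<60\delta$.
\end{lem}

\begin{proof}
Choose $q\in X$ with $|gq-q|\leq17\delta$, and let $t=|z-q|$.
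By \eqref{E: four} we may assume, after exchanging $x$ and $y$ if needed, that $(x,q)_z\leq\delta$.
Then $|x-q|\geq t+d/2-2\delta$, and
\[
	(z,x)_q\geq t-\delta,\qquad (x,gx)_q\geq t-11\delta,\qquad (gx,gz)_q\geq t-18\delta .
\]
Hence $(z,gz)_q\geq t-20\delta$.
As $|gz-q|\leq t+17\delta$, we get $|gz-z|\leq57\delta$.
\end{proof}

\begin{df}
The action is \emph{$(N,\kappa)$-acylindrical up to scale $d_0$} if, whenever $0\leq d\leq d_0$ and $|x-y|\geq4d+\kappa$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $d$.
\end{df}

\section{Construction of free sub-semi-groups}

Let $G$ act by isometries on a geodesic $\delta$-hyperbolic space $X$.
For a finite subset $W\subset G$, we regard the set $W^*$ of words over $W$ as a tree.
Its root is the empty word, and the children of a word $b$ are the words $bw$, with $w\in W$.
A \emph{subtree} is a non-empty subset that is closed under taking prefixes.

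\begin{df}
A subtree $T\subset W^*$ is \emph{$s$-straight} at a point $p\in X$ if
\begin{itemize}
	\item distinct vertices of $T$ represent distinct elements of $G$, and
	\item $(ap,a'p)_{bp}\leq s$ whenever $a,a'\in T$ and $b$ lies on the path of $T$ from $a$ to $a'$.
\end{itemize}
\end{df}

\begin{prop}
\label{P: semigroup}
Let $\kappa\geq100\delta$ and assume that the action is $(N,\kappa)$-acylindrical up to scale $13\kappa$.
Let $U\subset G$ be a finite subset with $100\kappa\leq\lambda(U)<\lambda_0$.
There are $v\in U$, $W\subset Uv$ and $y\in X$ such that
\[
	|W|\geq\frac{|U|}{4^{\lambda_0/\delta+1}N}-1 ,
\]
every element of $W$ moves $y$ by at most $4\lambda_0$, and $W^*$ is $4\lambda_0$-straight at $y$.
\end{prop}

\begin{proof}
\textbf{Choice of the base points.}
Fix a point $p$ that every element of $U$ moves by at most $\lambda_0$.
For $x,y\in X$ and $R\in\mathbb R$, let $U(x,y,R)=\{u\in U \mid |ux-y|\leq R\}$.
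Call the triple $(x,y,R)$ \emph{admissible} if
\[
	|x-p|+|y-p|\leq3(\lambda_0-R)
	\quad\text{and}\quad
	|U(x,y,R)|\geq4^{(R-\lambda_0)/\delta}|U| .
\]
This forces $0\leq R\leq\lambda_0$, and $(p,p,\lambda_0)$ is admissible.
So we can fix an admissible triple $(x,y,R)$ such that no triple of radius at most $R-\delta$ is admissible.
Let $U_0=U(x,y,R)$.
Then $|U_0|\geq4^{-\lambda_0/\delta}|U|$, and
\begin{equation}
\label{E: minimal}
	|U(x',y',R-\delta)|<|U_0|/4 \qquad\text{whenever } |x-x'|+|y-y'|\leq3\delta .
\end{equation}
If $|U_0|\leq N$, the proposition holds with $W=\emptyset$.
We therefore assume that $|U_0|>N$.

\medskip
\textbf{Choice of $v$.}
We claim that $|vy-x|>6\kappa$ for some $v\in U$.
Suppose instead that $U(y,x,6\kappa)=U$.
Then $R<6\kappa+\delta$, since otherwise $(y,x,6\kappa)$ would be an admissible triple of radius at most $R-\delta$.
So for $u,u'\in U_0$ the element $u^{-1}u'$ moves both $x$ and $y$ by at most $13\kappa$.
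Moreover $|x-y|\geq\lambda(U)-6\kappa\geq94\kappa$.
Acylindricity gives $|U_0|\leq N$, a contradiction.

Fix such a $v$ and let $z=v^{-1}x$ and $\ell=|vy-x|=|y-z|$.
By admissibility $\ell\leq\lambda_0+3(\lambda_0-R)$.
Thus
\[
	\ell>6\kappa \quad\text{and}\quad R+\ell\leq4\lambda_0 .
\]

\medskip
\textbf{Reduction.}
Let $U_1$ be the set of all $u\in U_0$ such that
\begin{equation}
\label{E: reduced}
	|ux-y|>R-\delta,\qquad (ux,z)_y<3\delta,\qquad (u^{-1}y,vy)_x<3\delta .
\end{equation}
Let $y'\in[y,z]$ be the point at distance $3\delta$ from $y$.
If $u\in U_0$ violates the second condition, then $(ux,y')_y\geq2\delta$ by \eqref{E: four}, so $u\in U(x,y',R-\delta)$.
Likewise, if $u$ violates the third one, then $u\in U(x',y,R-\delta)$, where $x'\in[x,vy]$ is at distance $3\delta$ from $x$.
By \eqref{E: minimal} each of the three conditions excludes less than a quarter of $U_0$.
Hence $|U_1|\geq|U_0|/4$.

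Let $u\in U_1$ and $w=uv$.
Since $|wy-y|=|ux-y|+\ell-2(u^{-1}y,vy)_x$, we have
\begin{equation}
\label{E: length}
	R+\ell-7\delta<|wy-y|\leq R+\ell .
\end{equation}
If $q\in[x,vy]$ and $t=R+|x-q|$, the triangle inequality then yields
\begin{equation}
\label{E: marker}
	|uq-y|\leq t \quad\text{and}\quad (uq,wy)_y\geq|wy-y|-|vy-q|>t-7\delta .
\end{equation}

\medskip
\textbf{Choice of $W$.}
Say that two elements $w=uv$ and $w'=u'v$ of $U_1v$ are \emph{close} if $(wy,w'y)_y\geq R+2\kappa$.
Assume that they are, and take $q\in[x,vy]$ with $|x-q|\leq2\kappa$.
By \eqref{E: four} and \eqref{E: marker} we have $(uq,u'q)_y\geq t-9\delta$, hence $|uq-u'q|\leq18\delta$.
So $u^{-1}u'$ moves both ends of a fixed segment of length $2\kappa\geq72\delta+\kappa$ by at most $18\delta$.
By acylindricity each element of $U_1v$ is close to at most $N$ elements, itself included.

A maximal subset of $U_1v$ in which no two distinct elements are close thus has at least $|U_1|/N$ elements.
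By \eqref{E: four} at most one of them satisfies $(wy,z)_y\geq R+2\kappa+\delta$.
We remove it, if it exists, and call the resulting set $W$.
It has the required cardinality, and \eqref{E: length} gives the bound on the displacements.

\medskip
\textbf{Straightness.}
Let $w=uv$ and $w'=u'v$ be in $W$.
By \eqref{E: marker} with $q=x$, together with \eqref{E: four} and \eqref{E: reduced},
\[
	\min\{R-7\delta,(wy,z)_y\}\leq(ux,z)_y+\delta<4\delta .
\]
So either $(wy,z)_y<4\delta$ or $R<11\delta$.
As $(wy,z)_y<R+2\kappa+\delta$, we get $(wy,z)_y<2\kappa+12\delta$ in both cases.
On the other hand $(w'^{-1}y,z)_y=\ell-(u'^{-1}y,vy)_x>5\kappa$.
By \eqref{E: four}, it follows that
\begin{equation}
\label{E: junction}
	(w'^{-1}y,wy)_y<2\kappa+13\delta .
\end{equation}

Consider the path $b_0,\dots,b_m$ between two distinct vertices of $W^*$.
Let $x_i=b_iy$ and define $\alpha_i$ as in Lemma~\ref{L: chain}.
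For at most one index $i$, both neighbors of $b_i$ on the path are children of $b_i$, and then $\alpha_i<R+2\kappa$.
For all other indices, $\alpha_i<2\kappa+13\delta$ by \eqref{E: junction}.
By \eqref{E: length} we have $|x_i-x_{i+1}|>R+6\kappa-7\delta$, so Lemma~\ref{L: chain} applies.
It gives $x_0\neq x_m$ and $(x_0,x_m)_{x_i}\leq R+2\kappa+15\delta\leq R+\ell\leq4\lambda_0$.
\end{proof}

\section{Small cancellation groups}

Sections~\ref{S: cone-off} and \ref{S: sequence} collect all that we quote about periodic quotients.

\subsection{The cone-off space}
\label{S: cone-off}
Let $\rho>0$.
Let $\mathcal Y$ be a family of closed subsets of a geodesic hyperbolic space $X$ that are strongly quasi-convex in the sense of \cite{Cou14}.
Each $Y\in\mathcal Y$ carries its induced length metric $|\cdot|_Y$.
The \emph{cone} $Z(Y)$ is $Y\times[0,\rho]$ with $Y\times\{0\}$ collapsed to a point.
The distance between $z=(y,t)$ and $z'=(y',t')$ is given by
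\[
	\cosh|z-z'|=\cosh t\cosh t'-\sinh t\sinh t'\cos\left(\min\left\{\pi,\frac{|y-y'|_Y}{\sinh\rho}\right\}\right).
\]
In particular,
\begin{equation}
\label{E: angle}
	|z-z'|<t+t' \quad\Longrightarrow\quad |y-y'|_Y<\pi\sinh\rho .
\end{equation}
We identify $Y$ with $Y\times\{\rho\}$.
The distance in $Z(Y)$ between $y,y'\in Y$ has the form $\mu(|y-y'|_Y)$.
The function $\mu$ is concave and non-decreasing, $\mu(0)=0$, and $t\leq\pi\sinh(\mu(t)/2)$ whenever $\mu(t)<2\rho$ \cite[Proposition~4.4]{Cou14}.

The \emph{cone-off} $\cX$ results from attaching every $Z(Y)$ to $X$ along $Y$.
Its metric is the largest one for which the inclusions of $X$ and of the cones are $1$-Lipschitz \cite[Section~5.1]{Cou14}.
Consequently, a real function that is $D$-Lipschitz on $X$ and on each cone is $D$-Lipschitz on $\cX$.
The \emph{depth} of a point $(y,t)$ of a cone is $\rho-t$, and points of $X$ have depth zero.
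We need two facts \cite[Lemmas~5.8 and 5.7]{Cou14}.
\begin{itemize}
	\item[(C1)] If $x,x'\in X$ and $|x-x'|_{\cX}<2\rho$, then $|x-x'|_X\leq\pi\sinh\left(|x-x'|_{\cX}/2\right)$.
	\item[(C2)] If $z\in Z(Y)$ and $|z-z'|_{\cX}$ is less than the depth of $z$, then $z'\in Z(Y)$ and $|z-z'|_{\cX}=|z-z'|_{Z(Y)}$.
\end{itemize}
A group that acts on $X$ and preserves $\mathcal Y$ also acts on $\cX$, by $g(y,t)=(gy,t)$.
By (C2), an element that moves $z\in Z(Y)$ by less than its depth stabilizes $Y$.

\subsection{The approximating sequence}
\label{S: sequence}

\begin{thm}[Delzant--Gromov \cite{DG08}, Coulon \cite{Cou14}]
\label{T: sequence}
There are universal constants $\delta,\rho_0>0$ and $A\geq1$ with the following property.
Let $G$ be a non-cyclic, torsion-free hyperbolic group, let $\rho\geq\rho_0$ and let $\varepsilon_0>0$.
There are $\varepsilon\in(0,\varepsilon_0]$, $\tau>0$, $n_0\in\mathbb N$ and a rescaled Cayley graph $X_0$ of $G_0=G$ such that, for every odd $n\geq n_0$, the group $G/G^n$ is the direct limit of a sequence of quotients $G_{k+1}=G_k/K_k$.
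Each $G_k$ acts properly and co-compactly on a proper geodesic $\delta$-hyperbolic space $X_k$, and the following holds.
\begin{itemize}
	\item[(S1)] Every $g\in G_k$ of infinite order satisfies $\|g\|^\infty\geq\tau$ in $X_k$.
	\item[(S2)] If $x,y\in X_k$ and $|x-y|\geq4d+A$, then the elements of $G_k$ that move both $x$ and $y$ by at most $d$ generate a cyclic group.
	\item[(S3)] The space $X_{k+1}$ is $\cX_k/K_k$ with the quotient metric, where $\cX_k$ is the cone-off of radius $\rho$ of $\varepsilon X_k$ along a $G_k$-invariant family $\mathcal Y_k$.
	The stabilizer of each $Y\in\mathcal Y_k$ is infinite cyclic and has finite image in $G_{k+1}$.
	\item[(S4)] In $\varepsilon X_k$, each $Y\in\mathcal Y_k$ lies in the $A$-neighborhood of a bi-infinite geodesic $L_Y$.
	If $Y\neq Y'$, then $\diam(L_Y^{+t}\cap L_{Y'}^{+t})\leq2t+A$ for all $t\geq0$.
	\item[(S5)] If $g\in K_k\setminus\{1\}$ and $x\in X_k$, then $|gx-x|_{\cX_k}\geq\rho/5$.
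\end{itemize}
\end{thm}

\begin{rem}
This is the sequence built in Proposition~7.1 and Theorem~7.7 of \cite{Cou14}.
We indicate where each item comes from.

The constant $\delta$ is the constant $\delta_1$ of the small cancellation theorem \cite[Theorem~6.11]{Cou14}.
That theorem holds, with the same constants, for every sufficiently large radius $\rho$.
Once $\rho$ is fixed, the induction runs for any sufficiently large $n_0$, with
\[
	\varepsilon=\frac{8\pi\sinh\rho}{\sqrt{\rho L_0\delta n_0}}
	\quad\text{and}\quad
	\tau=\sqrt{\frac{\rho L_0\delta}{4n_0}},
\]
where $L_0$ is universal.
The induction hypothesis says that (S1) holds, that elementary subgroups of $G_k$ are cyclic, and that the invariant $A(G_k,X_k)$, which bounds the overlap of the axes of short elements, is at most the universal number $6\pi\sinh(2L_0\delta)$.
Under these assumptions (S2) is the Margulis lemma of \cite[Section~3]{Cou16}, in which the invariant $\nu$ equals $1$; see also \cite[Proposition~3.5]{Cou18b}.

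The family $\mathcal Y_k$ consists of the cylinders of the primitive hyperbolic elements $h$ of translation length at most $L_0\delta$, and $K_k$ is generated by the powers $h^n$.
The cylinder of $h$ has stabilizer $\langle h\rangle$.
It contains a geodesic joining the fixed points of $h$ at infinity and lies in a uniform neighborhood of it.
The inequality in (S4) is the small cancellation condition \cite[Lemmas~7.2 and 2.13]{Cou14}.
Finally, (S5) comes from the theory of rotation families \cite[Section~3]{Cou14}; it is recorded in this form in \cite[Theorem~4.12(v)]{CSW25}.
\end{rem}

We denote images in $X_{k+1}$ and $G_{k+1}$ by a bar.
By definition $|\bar z-\bar z'|=\inf_{g\in K_k}|gz-z'|_{\cX_k}$.
So the map $X_k\to X_{k+1}$ is $\varepsilon$-Lipschitz, and (S5) shows that for $x,x'\in X_k$,
\begin{equation}
\label{E: local}
	|x-x'|_{\cX_k}\leq\rho/10 \quad\Longrightarrow\quad |\bar x-\bar x'|=|x-x'|_{\cX_k}.
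\end{equation}
The depth of a point of $X_{k+1}$ is that of any of its pre-images in $\cX_k$.

\subsection{Choice of the parameters}
We fix a non-cyclic, torsion-free hyperbolic group $G$.
With $H(\cdot,\cdot)$ as in Lemma~\ref{L: stability}, we define in this order
\begin{gather*}
	\kappa=A+240\delta+8\pi\sinh(90\delta),\qquad s=4\pi\sinh(150\kappa),\qquad H=H(\delta,64s),\\
	\rho=\max\{\rho_0,10H\},\qquad \varepsilon_0=\frac{s}{3s+H}.
\end{gather*}
Note that $s\geq\max\{A,\delta\}$, $\rho\geq1000\kappa$ and $\varepsilon_0<1/2$.
Theorem~\ref{T: sequence} provides $\varepsilon$, $\tau$, $n_0$ and $X_0$.
We set
\[
	\lambda_0=\frac{s}{4\varepsilon},\qquad d_0=\frac{\pi\sinh\rho}{\varepsilon},\qquad N=\frac{2d_0}{\tau}+1 .
\]
None of these data depends on the exponent.
We now fix an odd integer $n\geq n_0$ and the corresponding sequence $(G_k,X_k)$.

\subsection{Acylindricity and energy}

\begin{lem}
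\label{L: acylindricity}
For every $k$, the action of $G_k$ on $X_k$ is $(N,\kappa)$-acylindrical up to scale $d_0$.
\end{lem}

\begin{proof}
By (S1), in every $G_k$ the following holds.
\begin{itemize}
	\item[($*$)] An infinite cyclic subgroup has at most $N$ elements that move a given point of $X_k$ by at most $d_0$.
\end{itemize}
We argue by induction on $k$.
Let $d\leq d_0$ and $|x-y|\geq4d+\kappa$.
Let $S\subset G_k$ be the set of elements that move $x$ and $y$ by at most $d$.
By (S2) it generates a cyclic group, and by ($*$) we may assume that this group is finite.
If $k=0$, it is trivial.
So let $k>0$ and write $\cX=\cX_{k-1}$.
By Lemma~\ref{L: elliptic} there are $\bar z,\bar z'\in[x,y]$ with $|\bar z-\bar z'|=\kappa$ that every element of $S$ moves by less than $60\delta$.

\medskip
\textbf{Case 1: one of them, say $\bar z$, has depth at least $60\delta$.}
Let $z=(q,t)\in Z(Y)$ be a pre-image of $\bar z$, so that $t\leq\rho-60\delta$.
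We may assume that $t\geq60\delta$.
Indeed, otherwise choose a pre-image $z'$ of $\bar z'$ with $\kappa\leq|z-z'|_{\cX}<2\kappa$.
By (C2) it is a point $(q',t')$ of the same cone with $\kappa-60\delta\leq t'\leq2\kappa+60\delta$, and we use it in place of $z$.

Each element of $S$ has a pre-image $g\in G_{k-1}$ with $|gz-z|_{\cX}<60\delta$.
By (C2) and \eqref{E: angle}, this pre-image stabilizes $Y$ and moves $q$ by at most $d_0$ in $X_{k-1}$.
Hence $|S|\leq N$ by (S3) and ($*$).

\medskip
\textbf{Case 2: both have depth less than $60\delta$.}
Then there are $p,p'\in X_{k-1}$ whose images are at distance less than $60\delta$ from $\bar z$ and $\bar z'$ respectively.
We can choose them so that $\kappa-120\delta\leq|p-p'|_{\cX}<2\kappa$.
Each $\bar g\in S$ moves $\bar p$ and $\bar p'$ by less than $180\delta$, so it has a pre-image $g$ with $|gp-p|_{\cX}<180\delta$.
Then $|gp'-p'|_{\cX}<5\kappa\leq\rho/10$, and \eqref{E: local} improves this to $|gp'-p'|_{\cX}<180\delta$.

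By (C1), in $X_{k-1}$ the element $g$ moves $p$ and $p'$ by at most $d'=\varepsilon^{-1}\pi\sinh(90\delta)\leq d_0$.
In the same space,
\[
	|p-p'|\geq\varepsilon^{-1}(\kappa-120\delta)\geq\varepsilon^{-1}\left(\kappa/2+4\pi\sinh(90\delta)\right)\geq\kappa+4d' .
\]
The induction hypothesis gives $|S|\leq N$.
\end{proof}

By a \emph{lift} of a subset of a quotient group we mean a set that projects bijectively onto it.

\begin{lem}
\label{L: lift}
Let $\bar U\subset G_{k+1}$ be a finite subset that lies in no finite cyclic subgroup.
If $\lambda(\bar U)<100\kappa$ in $X_{k+1}$, then $\bar U$ has a lift $U\subset G_k$ with $\lambda(U)<\lambda_0$ in $X_k$.
\end{lem}

\begin{proof}
By definition of the quotient metric, there are $z\in\cX_k$ and a lift $U$ all of whose elements move $z$ by less than $100\kappa$.
If $z$ had depth at least $100\kappa$, then $U$ would stabilize some $Y\in\mathcal Y_k$, and $\bar U$ would lie in a finite cyclic subgroup by (S3).
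So $z$ is within distance $100\kappa$ of a point $p\in X_k$, and $|up-p|_{\cX_k}<300\kappa$ for all $u\in U$.
By (C1), $\lambda(U)<\varepsilon^{-1}\pi\sinh(150\kappa)=\lambda_0$.
\end{proof}

\section{Pruning trees of words}

We keep the parameters and the sequence $(G_k,X_k)$ of the previous section.

\begin{prop}
\label{P: pruning}
Let $W$ be a non-empty finite subset of $G_j$ and let $p\in X_j$.
Assume that, in $\varepsilon X_j$, every element of $W$ moves $p$ by at most $s$ and $W^*$ is $s$-straight at $p$.
Then for every $m\in\mathbb N$, the image of $W^m$ in $G/G^n$ has at least $(|W|-1)^m$ elements.
\end{prop}

We first describe one step of the pruning.
Let $k\geq j$.
Let $T\subset W^*$ be a subtree that is $s$-straight for the action of $G_k$ on $\varepsilon X_k$, at the image $p_k$ of $p$.
In distances and Gromov products, a word $a$ stands for the point $ap_k$, and we write $o$ for the root.
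Unless stated otherwise, these are computed in $\varepsilon X_k$, where \eqref{E: four} and \eqref{E: geodesic} hold with $s$ in place of $\delta$.
Adjacent vertices of $T$ are at distance at most $\varepsilon^{k-j}s\leq2^{-(k-j)}s$.

\subsection{Dangerous children}

\begin{df}
A child $bw$ of a vertex $b\in T$ is \emph{dangerous} if there are a word $a\in T$ that begins with $bw$, a set $Y\in\mathcal Y_k$, and points $q,q'\in L_Y$ such that
\[
	(o,q)_b\geq14s \quad\text{and}\quad (a,q')_b\geq14s .
\]
\end{df}

In other words, some branch through $bw$ follows a line $L_Y$ on both sides of $b$.

\begin{lem}
\label{L: one child}
Every vertex of $T$ has at most one dangerous child.
\end{lem}

\begin{proof}
Suppose that $b$ has two, with corresponding data $(a_i,Y_i,q_i,q'_i)$ for $i=1,2$.
As $T$ is $s$-straight, any two of $o$, $a_1$, $a_2$ have Gromov product at most $s$ at $b$.
Applying \eqref{E: four} twice, we see that each of
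\begin{equation}
\label{E: three directions}
	(q_1,q'_1)_b,\qquad (q_2,q'_2)_b,\qquad (q_1,q'_2)_b,\qquad (q'_1,q'_2)_b
\end{equation}
is at most $3s$.

Let $z\in[b,o]$ be the point at distance $14s$ from $b$.
By \eqref{E: four} we have $(z,q_i)_b\geq13s$, that is $|z-q_i|\leq|b-q_i|-12s$.
Also $|z-q'_i|\leq|b-q'_i|+14s$.
Therefore $(q_i,q'_i)_z\leq(q_i,q'_i)_b+s\leq4s$.
By \eqref{E: geodesic}, both $b$ and $z$ lie in the $6s$-neighborhoods of $L_{Y_1}$ and $L_{Y_2}$.
As $14s>12s+A$, property (S4) gives $Y_1=Y_2$.

So $q_1$, $q'_1$ and $q'_2$ lie on one geodesic.
Rename them $x_1,x_2,x_3$ in their order along it.
Each is at distance at least $14s$ from $b$, so the bound on \eqref{E: three directions} gives
\[
	(x_i,b)_{x_2}=|b-x_2|-(x_i,x_2)_b\geq11s \qquad\text{for } i=1,3 .
\]
By \eqref{E: four} we get $(x_1,x_3)_{x_2}\geq10s$.
This is absurd, since this product is zero.
\end{proof}

Call a vertex of $T$ \emph{marked} if its length as a word is an odd multiple of $2^{k-j}$.
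Let $T'$ be the subtree obtained from $T$ by deleting the dangerous children of the marked vertices, together with their descendants.
The next lemma says that the branches of $T'$ have bounded overlap with every line $L_Y$.

\begin{lem}
\label{L: overlap}
If $a\in T'$, $Y\in\mathcal Y_k$ and $q,q'\in L_Y$, then $(q',a)_o-(q,a)_o\leq31s$.
\end{lem}

\begin{proof}
Suppose not.
Then the interval $I=[(q,a)_o+15s,\ (q',a)_o-14s]$ has length greater than $2s$ and lies strictly between $0$ and $|o-a|$.
List in order the root, the marked proper prefixes of $a$, and $a$.
Consecutive terms differ by at most $2^{k-j+1}$ letters, so they are at distance at most $2s$.
Hence $|o-b|\in I$ for some marked proper prefix $b$ of $a$.
The triangle inequality and the straightness of $T$ give
\begin{align*}
	(a,q')_b&\geq(a,q')_o-|o-b|\geq14s,\\
	(o,q)_b&\geq|o-b|-(q,a)_o-(o,a)_b\geq14s .
\end{align*}
So the child of $b$ that is a prefix of $a$ is dangerous, which contradicts $a\in T'$.
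\end{proof}

\subsection{The induction step}

\begin{lem}
\label{L: step}
The tree $T'$ is $s$-straight at $p_{k+1}$ for the action of $G_{k+1}$ on $\varepsilon X_{k+1}$.
\end{lem}

\begin{proof}
Let $a,a'\in T'$, and let $\gamma\colon[0,\ell]\to\varepsilon X_k$ be a geodesic from $a$ to $a'$.
Set $D=64s$.
We first check that coning off shrinks distances along $\gamma$ by a factor of at most $D$.
Consider on $\varepsilon X_k$ the function
\[
	f(x)=(x,a')_o-(x,a)_o=\tfrac12\left(|x-a|-|x-a'|\right)+\text{constant}.
\]
It is $1$-Lipschitz, and $f(\gamma(t))-f(\gamma(t'))=t-t'$.
By Lemma~\ref{L: overlap} it varies by at most $62s$ on each line $L_Y$, hence by at most $62s+2A\leq D$ on each $Y\in\mathcal Y_k$.

Since $D>\pi\sinh(1/2)$, we have $\mu(D)\geq1$.
As $\mu$ is concave and non-decreasing, it follows that $\min\{t,D\}\leq D\mu(t)$ for all $t\geq0$.
Thus the restriction of $f$ to $Y$ is $D$-Lipschitz for the metric of $Z(Y)$.
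Like any real Lipschitz function, it extends to $Z(Y)$ with the same constant.
We obtain a $D$-Lipschitz function on $\cX_k$, so that
\[
	|t-t'|/D\leq|\gamma(t)-\gamma(t')|_{\cX_k}\leq|t-t'| \qquad\text{for all } t,t'\in[0,\ell].
\]
Recall that $H\leq\rho/10$.
By \eqref{E: local}, the image $\bar\gamma$ of $\gamma$ in $X_{k+1}$ satisfies the hypothesis of Lemma~\ref{L: stability}.

Let $b$ be a vertex on the path from $a$ to $a'$.
By straightness and \eqref{E: geodesic}, it is within distance $3s$ of $\gamma$.
So $\bar b$ is within distance $3s+H$ of a geodesic $[\bar a,\bar a']$ in $X_{k+1}$.
In $\varepsilon X_{k+1}$ we therefore have $(\bar a,\bar a')_{\bar b}\leq\varepsilon(3s+H)\leq s$.

Suppose finally that $a$ and $a'$ represent the same element of $G_{k+1}$.
Then $\bar\gamma$ is closed, so $\ell\leq H<\rho/5$.
The element $a'a^{-1}$ of $K_k$ moves $ap_k$ by at most $\ell$ in $\cX_k$, hence is trivial by (S5).
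As $T$ embeds in $G_k$, the words $a$ and $a'$ are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: pruning}]
Let $T_j=W^*$.
Using Lemma~\ref{L: step}, define inductively $T_{k+1}=T'_k$, so that $T_k$ is $s$-straight in $\varepsilon X_k$ for all $k\geq j$.
Let $T_\infty$ be the intersection of these trees.
If two words of $T_\infty$ have the same image in the direct limit $G/G^n$, they have the same image in some $G_k$.
Since they lie in $T_k$, they are equal.

An integer is an odd multiple of $2^{k-j}$ for at most one value of $k$.
So each vertex of $T_\infty$ was marked at most once, and by Lemma~\ref{L: one child} it has at least $|W|-1$ children in $T_\infty$.
Hence $T_\infty$ contains at least $(|W|-1)^m$ words of length $m$.
\end{proof}

\section{Product set growth in Burnside groups of odd exponent}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Since $G$ acts properly and co-compactly on $X_0$, there is $M\geq1$ such that every finite subset of $G$ of energy less than $100\kappa$ has at most $M$ elements.
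We let
\[
	c=\min\left\{\frac1M,\ \frac1{4^{\lambda_0/\delta+2}N}\right\},
\]
which does not depend on $n$.
Let $V\subset G/G^n$ be a finite subset that lies in no finite cyclic subgroup.
In particular $V$ is non-empty, so there is nothing to prove if $c|V|\leq1$.
We assume that $c|V|>1$.

\medskip
\textbf{Choice of the level.}
The image in $G_{k+1}$ of a lift of $V$ to $G_k$ is again a lift of $V$, and its energy is at most $\varepsilon$ times as large.
So there is a least $k$ such that $V$ has a lift to $G_k$ of energy less than $100\kappa$.
As $|V|>M$, we have $k\geq1$.
Set $j=k-1$.
A lift of $V$ lies in no finite cyclic subgroup.
By Lemma~\ref{L: lift} and the minimality of $k$, there is thus a lift $U\subset G_j$ of $V$ with
\[
	100\kappa\leq\lambda(U)<\lambda_0 .
\]

\medskip
\textbf{Growth estimates.}
Since $13\kappa\leq d_0$, Lemma~\ref{L: acylindricity} allows us to apply Proposition~\ref{P: semigroup} to $U$ in $X_j$.
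We get $v\in U$ and $W\subset Uv$ with
\[
	|W|-1\geq4c|V|-2\geq c|V| .
\]
As $4\varepsilon\lambda_0=s$, the set $W$ satisfies the hypotheses of Proposition~\ref{P: pruning}.
Denoting the image of $v$ in $V$ by the same letter, we obtain $|(Vv)^m|\geq(c|V|)^m$ for all $m\in\mathbb N$.

The case $r=0$ of the theorem is trivial.
Let $r\geq1$ and $m=[(r+1)/2]$, so that $r\geq2m-1$.
Right translations preserve cardinality, hence
\[
	|V^r|\geq|V^{2m-1}|\geq|(Vv)^{m-1}V|=|(Vv)^m|\geq(c|V|)^{[(r+1)/2]}. \qedhere
\]
\end{proof}

\begin{thebibliography}{Cou18b}

\bibitem[AL06]{AL06}
G.~N. Arzhantseva and I.~G. Lysenok,
\emph{A lower bound on the growth of word hyperbolic groups},
J. London Math. Soc. (2) \textbf{73} (2006), 109--125.

\bibitem[But13]{But13}
J.~O. Button,
\emph{Explicit Helfgott type growth in free products and in limit groups},
J. Algebra \textbf{389} (2013), 61--77.

\bibitem[Cha08]{Cha08}
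M.-C. Chang,
\emph{Product theorems in $\mathrm{SL}_2$ and $\mathrm{SL}_3$},
J. Inst. Math. Jussieu \textbf{7} (2008), 1--25.

\bibitem[CDP90]{CDP90}
M.~Coornaert, T.~Delzant and A.~Papadopoulos,
\emph{G\'eom\'etrie et th\'eorie des groupes},
Lecture Notes in Math. \textbf{1441}, Springer, 1990.

\bibitem[Cou13]{Cou13}
R.~Coulon,
\emph{Growth rate of Burnside groups},
Geom. Dedicata \textbf{166} (2013), 295--305.

\bibitem[Cou14]{Cou14}
R.~Coulon,
\emph{On the geometry of Burnside quotients of torsion free hyperbolic groups},
Internat. J. Algebra Comput. \textbf{24} (2014), 251--345.

\bibitem[Cou16]{Cou16}
R.~Coulon,
\emph{Partial periodic quotients of groups acting on a hyperbolic space},
Ann. Inst. Fourier \textbf{66} (2016), 1773--1857.

\bibitem[Cou18a]{Cou18}
R.~Coulon,
\emph{Detecting trivial elements of periodic quotients},
Bull. Soc. Math. France \textbf{146} (2018), 745--806.

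\bibitem[Cou18b]{Cou18b}
R.~Coulon,
\emph{Infinite periodic groups of even exponents},
arXiv:1810.08372 (numbering as cited in \cite{CS22}).

\bibitem[CSW25]{CSW25}
R.~Coulon, A.~Sisto and H.~Wilton,
\emph{Power quotients of surface groups and mapping class groups},
arXiv:2507.13701.

\bibitem[CS22]{CS22}
R.~Coulon and M.~Steenbock,
\emph{Product set growth in Burnside groups},
J. \'Ec. polytech. Math. \textbf{9} (2022), 463--504; arXiv:2102.10885.

\bibitem[DG08]{DG08}
T.~Delzant and M.~Gromov,
\emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification},
J. Topol. \textbf{1} (2008), 804--836.

\bibitem[DS20]{DS20}
T.~Delzant and M.~Steenbock,
\emph{Product set growth in groups and hyperbolic geometry},
J. Topol. \textbf{13} (2020), 1183--1215.

\bibitem[LS26]{LS26}
X.~Legaspi and M.~Steenbock,
\emph{Uniform growth in small cancellation groups},
J. London Math. Soc. \textbf{113} (2026), no.~4, e70526.

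\bibitem[Ols91]{Ols91}
A.~Yu. Ol'shanski\u\i,
\emph{Periodic quotient groups of hyperbolic groups},
Mat. Sb. \textbf{182} (1991), 543--567.

\bibitem[Raz14]{Raz14}
A.~A. Razborov,
\emph{A product theorem in free groups},
Ann. of Math. (2) \textbf{179} (2014), 405--429.

\bibitem[Saf11]{Saf11}
S.~R. Safin,
\emph{Powers of sets in free groups},
Sb. Math. \textbf{202} (2011), 1661--1666.

\bibitem[Sch66]{Sch66}
W.~M. Schmidt,
\emph{On badly approximable numbers and certain games},
Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\end{thebibliography}

\end{document}
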